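# Automorphism groups of the Leech coinvariant orbifolds for all conjugacy classes of the Conway group

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every nontrivial isometry $g$ of the Leech lattice we determine $\operatorname{Aut}(V_{\Lambda_g}^{\hat g})$ in terms of lattice data. We give generators, the order, and the exact index of the subgroup induced from the lattice vertex operator algebra. This extends a theorem of Betsumiya, Lam and Shimakura from five classes of composite order to all classes. It also answers their question about automorphisms that send untwisted modules to twisted ones. The proofs use the published list of Frame shapes and no machine computation.

## 1. Introduction

Let $\Lambda$ be the Leech lattice and let $g\in Co_0=O(\Lambda)$ have order $n>1$. Let $K=\Lambda^g$ be the fixed lattice, $L=\Lambda_g$ its orthogonal complement, and $A=L^*/L$ the discriminant form. Let $\hat g\in\operatorname{Aut}V_L$ be a lift of $g|_L$, and put
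$$W=V_L^{\hat g}.$$

### Previous results

- For $g$ of prime order, $\operatorname{Aut}W$ is known by work of Griess [Gr], Shimakura [Sh], Chen–Lam–Shimakura [CLS], Lam (see [BLS, Table 1]) and Lam–Shimakura [LS]. Kondo [K24] settled the last cases $3C,5C,11A,23A$.
- Betsumiya, Lam and Shimakura [BLS] treated the composite classes $4C,6E,6G,8E,10F$, using MAGMA. They asked for which $g$ of composite order an automorphism of $W$ sends a submodule of $V_L$ to a module of twisted type.
- Chen and Lam [CL] found necessary conditions for extra automorphisms, meaning those not induced from $V_L$, when all nontrivial powers of $g$ are fixed-point free.
- Volpato [Vo, Theorem 2], following [PPV], obtained a self-duality from a twisted vector of weight less than $1$. This supplies an extra automorphism for some classes with $K=0$.

### Results

The irreducible $W$-modules $W^a$ are indexed by a finite quadratic space $(D,q)$. Let $e\in D$ be the class of the $\exp(2\pi i/n)$-eigenspace of $\hat g$ on $V_L$. Let $\mu:\operatorname{Aut}W\to O(D)$ be the natural map and $G$ its image. Put
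$$N=N_{O(L)}(\langle g\rangle),\qquad T=\operatorname{Hom}(L/(1-g)L,\mathbb C^\times).$$
By [DN] and [Sh, Theorem 3.3], the stabilizer of $\langle e\rangle$ in $\operatorname{Aut}W$ is
$$\mathcal N=N_{\operatorname{Aut}V_L}(\langle\hat g\rangle)/\langle\hat g\rangle\cong T.(N/\langle g\rangle).$$

Let $\prod t^{b_t}$ be the Frame shape of $g$, so that $\det(X-g)=\prod(X^t-1)^{b_t}$. Define
$$k=\sum b_t=\operatorname{rank}K,\qquad s=s(g)=\sum b_t/t,\qquad \Pi=\prod t^{b_t}=|T|.$$
Put $h=\gcd\{t:b_t\ne0\}$ if $s\neq0$, and $h=1$ if $s=0$. Put $r=n/h$. A subscript $p$ denotes the $p$-part. We write $U(m)$ for $(\mathbb Z/m)^2$ with the form $ij/m$.

**Theorem A.** *Suppose $k>0$. Let $\mathcal H$ be the set of cyclic isotropic subgroups of order $n$ in*
$$Z=\langle e\rangle+hD.$$

1. *The $\operatorname{Aut}W$-orbit of $\langle e\rangle$ is exactly $\mathcal H$. The group $\operatorname{Aut}W$ is generated by $\mathcal N$ and the automorphism $w$ of Proposition 3, and*
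$$|\operatorname{Aut}W|=\Pi\,|N|\,|\mathcal H|/n.$$
2. *We have $|\mathcal H|=\prod_{p\mid n}\nu_p$. If $p\nmid h$, then $\nu_p$ is the number of cyclic isotropic subgroups of order $n_p$ in $A_p\oplus U(n_p)$. If $p\mid h$, then either $p=3$ and $\nu_3=1$, or $p=2$ and*
$$\nu_2=\begin{cases}3& r\text{ odd},\ n_2=2,\\ 2& r\text{ odd},\ n_2=4,\\ 2\Pi_2/h^k& r\text{ even}.\end{cases}$$
3. *We have $\ker\mu=T_0.(C_0/\langle g\rangle)$, where $C_0$ is the kernel of $C_{O(L)}(g)\to O(A)$. The subgroup $T_0\le T$ is trivial if $s>0$ and has order $b_n^2$ if $s=0$.*
4. *If $h=1$, then $[O(D):G]$ equals the index of the image of $N$ in $O(A)\times\operatorname{Aut}\langle g\rangle$.*

A divisor $m$ of $r$ is *exact* if $(m,r/m)=1$. The exact divisors form an elementary abelian $2$-group under $m*m'=mm'/(m,m')^2$.

**Theorem B.** *Suppose $k=0$, so that $L=\Lambda$. Let $P$ be the set of exact divisors $m$ of $r$ with $s(g^{n/m})>0$. Then $P$ is a group under $*$, and there is an exact sequence*
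$$1\to T.\big(N_{Co_0}(\langle g\rangle)/\langle g\rangle\big)\to\operatorname{Aut}W\to P\to1.$$

**Corollary C.** *Some automorphism of $W$ sends $W^e$ to a module of twisted type if and only if one of the following holds:*

- *$k>0$ and the Frame shape is not $2^{12},3^8,4^6,6^4$ or $12^2$;*
- *$k=0$ and $P\ne\{1\}$.*

*For $k>0$, extra automorphisms exist for every Frame shape except $3^8$.*

These statements cover all 166 nontrivial classes of $Co_0$. The answer is expressed through the lattice group $N$, which we do not tabulate. Section 8 gives examples.

The strategy of computing the orbit of $e$ is Shimakura's. The new points are the uniform description of this orbit, the construction of $w$ when $s=0$, and the upper bounds in Sections 5 and 7.

## 2. Quoted results

### 2.1 Frame shapes

There are 160 Frame shapes, listed in [K85]; see also [WW]. The 69 nontrivial ones with $k>0$ are as follows, with dots separating factors.

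**I. $s>0$ and $h=1$.**
$1^82^8$, $1^63^6$, $1^42^24^4$, $1^84^8/2^8$, $1^45^4$, $1^22^23^26^2$, $1^42.6^5/3^4$, $1^53.6^4/2^4$, $1^37^3$, $1^22.4.8^2$, $1^48^4/2^24^2$, $1^39^3/3^2$, $1^22.10^3/5^2$, $1^35.10^2/2^2$, $1^211^2$, $1^23^24^212^2/2^26^2$, $1.2^23.12^2/4^2$, $1^24.6^212/3^2$, $1^312^3/2.3.4.6$, $1.2.7.14$, $1.3.5.15$, $1^215^2/3.5$, $1^216^2/2.8$, $1^29.18/2.3$, $1.2.18^2/6.9$, $1.2.10.20/4.5$, $1.23$, $1.4.6.24/3.8$, $1.4.7.28/2.14$, $1.6.10.15/3.5$, $2.3.5.30/6.10$.

**II. $s>0$ and $h>1$.**

| Row | Frame shapes |
|---|---|
| IIa | $2^{12}$, $2^36^3$, $6^4$, $2^210^2$, $2.22$ |
| IIb | $4^6$, $12^2$, $4.20$ |
| IIc | $2^44^4$, $2^48^4/4^4$, $2.4.6.12$, $2^216^2/4.8$, $2.6.8.24/4.12$ |
| IId | $4^28^2$ |
| IIe | $3^8$, $3.21$ |

**III. $s=0$.**
$2^{16}/1^8$, $3^9/1^3$, $4^8/2^4$, $2^64^4/1^4$, $5^5/1$, $2^53^46/1^4$, $2^46^4/1^23^2$, $3^36^3/1.2$, $1.6^6/2^23^3$, $8^4/4^2$, $2^34.8^2/1^2$, $9^3/3$, $2^35^210/1^2$, $2^23^24.12/1^2$, $2.3^312^3/1.4.6^3$, $4^212^2/2.6$, $2^36.12^2/1.3.4^2$, $2^214^2/1.7$, $2^29.18/1.6$, $2^25.20/1.4$, $2.3.4.24/1.8$, $2.3.5.30/1.15$.

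We use three properties of the full list.

**(F1)** Elements with $k>0$ and the same Frame shape generate conjugate subgroups. Indeed, these elements form 70 algebraic conjugacy classes [DSW] and have 70 Frame shapes, counting the identity.

**(F2)** We always have $s\in\{0,\pm24/(nh)\}$. If $k>0$, then $s\ge0$.

**(F3)** If $k=0$ and $h=1$, then $s(g^{n/m})<0$ for some exact divisor $m$ of $n$.

Properties (F2) and (F3) are read off from the list, using $s(g^c)=\sum b_t(t,c)^2/t$. For (F3), take $m=n$ if $s<0$, and $m=2$ if the $2$-part of $g$ is $-1$. Seventeen shapes remain:

| $m$ | Frame shapes |
|---|---|
| 3 | $1^46^8/2^83^4$, $1^412^4/3^44^4$, $2^212^4/4^46^2$, $1^24.6.24^2/2.3^28^212$ |
| 4 | $1.12^3/3^34$ |
| 5 | $1^210^4/2^45^2$, $1^315^3/3^35^3$, $1^220^2/4^25^2$, $1.2.15.30/3.5.6.10$, $2^23.5.30^2/1.6^210^215$, $1.4.6.10.15.60/2.3.5.12.20.30$ |
| 7 | $1^221^2/3^27^2$, $1.35/5.7$ |
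| 9 | $1.18^2/2^29$, $1.36/4.9$ |
| 10 | $2.30/3.5$ |
| 13 | $1.39/3.13$ |

The form $A$ is anti-isometric to $K^*/K$, and $K^*=\pi\Lambda$ for $\pi=\frac1n\sum g^i$. Hence $A$ is generated by $k$ elements and $nA=0$.

The integer $n(\pi v,\pi v)=\sum_i(v,g^iv)$ is even when $n$ is odd, and is congruent to $(v,g^{n/2}v)$ modulo $2$ when $n$ is even. Thus $2nq=0$ on $A$. We call $g$ *doubling* if $nq\ne0$ on $A$. This happens exactly when $g^{n/2}$ has shape $2^{12}$, that is, in rows IIa and IIb.

### 2.2 Vertex operator algebras

**(V1) Extensions** [CM, La, EMS, Sh]. The VOA $W$ is strongly rational and $W_1=0$. All its irreducible modules are simple currents, and those other than $W$ have positive conformal weight. The form $q$ is the conformal weight modulo $\mathbb Z$. Its bilinear form $B$ is nondegenerate.

For an isotropic subgroup $I$, the sum $W_I=\bigoplus_{a\in I}W^a$ is a strongly rational VOA, with irreducible modules indexed by $I^\perp/I$. An automorphism of $W$ that stabilizes $I$ lifts to $W_I$. The same statements about extensions hold for the tensor product of $W$ with a lattice VOA. In particular,
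$$V_L=W_{\langle e\rangle},\qquad e^\perp/\langle e\rangle=A,\qquad |D|=n^2|A|.$$

**(V2) Lifts** [BLS, §2]. All lifts of a fixed-point-free isometry are conjugate by inner automorphisms and have the same order as the isometry. Applied to $L^{g^c}$, this shows that $\hat g^c$ acts trivially on $V_{L^{g^c}}$. So $\hat g^c$ is a standard lift of $g^c$.

**(V3) Twisted modules** [DL, La; BLS, §3]. The irreducible $\hat g^i$-twisted $V_L$-modules are the sums $\bigoplus_jW^{a+je}$ with $B(a,e)=i/n$. For $(i,n)=1$, each has conformal weight $\rho=1-s/24$ and top level of dimension $d$, where
$$d^2=[L:(1-g)L^*]=\Pi/|A|,$$
and $T$ permutes them transitively. If $L=\Lambda$, the $\hat g^c$-twisted module has conformal weight $1-s(g^c)/24$ for every $c$.

**(V4) Weight one** [DM1, DM2]. The Lie algebra $V_1$ of a strongly rational VOA is reductive. If $V$ is also holomorphic of central charge $24$ and $0<\dim V_1\le24$, then $V\cong V_\Lambda$.

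**(V5) Dimension bound** [MS, §5]. Let $\phi\in\operatorname{Aut}V_\Lambda$ have order $m>1$ and type $0$. Assume that every irreducible $V_\Lambda^\phi$-module other than $V_\Lambda^\phi$ has positive weight. Then
$$\dim (V_\Lambda^{\operatorname{orb}(\phi)})_1\le 24+\sum_{j\mid m}c_m(j)\dim (V_\Lambda^{\phi^j})_1,$$
where $\sum_{j\mid m}c_m(j)(t,j)=m/t$ for all $t\mid m$. If $\phi$ lifts an isometry $g_1$ of shape $\prod t^{b_t}$, then $\dim(V_\Lambda^{\phi^j})_1=\sum b_t(t,j)$. The bound is therefore $24+m\,s(g_1)$.

## 3. The quadratic space and two sources of automorphisms

Let
$$X=\{x\in D:B(x,e)=1/n,\ q(x)\equiv\rho\}.$$
Each coset of $\langle e\rangle$ on which $B(\cdot,e)=1/n$ contains exactly one element of $X$. So $|X|=|A|$, and $X\cup\{e\}$ generates $D$. Fix $x\in X$. The module $W^x$ contains the top level of a $\hat g$-twisted module.

For $y\in e^\perp$, (V3) gives $nq(x+y)=nq(x)$, that is,
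$$B(nx,y)=B(x,ny)=-nq(y).\tag{1}$$
By (F2), $nq(x)=-\epsilon/h$, where $\epsilon\in\{0,\pm1\}$ is the sign of $s$.

When we work in $D_p$, we often drop the subscript $p$ from elements and read $q$ and $B$ in $\mathbb Q_p/\mathbb Z_p$.

*Suppose that $p$ is odd or that $g$ is not doubling.* By (1), $nx\in\langle e\rangle$ in $D_p$. Pairing with $x$ determines this element. The subgroup $\langle e,x\rangle$ is then nondegenerate, so
$$nx=-2\epsilon r\,e,\qquad D_p=\langle e,x\rangle\oplus A_p.\tag{2}$$
If $p\nmid h$, the first summand is $U(n_p)$.

*Suppose that $p=2$ and $g$ is doubling.* Then $r$ is odd, so $hD_2=nD_2$. By (1), $nx\notin\langle e\rangle$ and $2nx\in\langle e\rangle$. For $y\in e^\perp$ we have $ny\in\langle e\rangle$. If $nq(y)\neq0$, then (1) shows that $ny$ has order $2$. Therefore
$$Z_2=\langle e,hx\rangle\text{ has order }2n_2,\qquad Z_2=2D_2\text{ if }n_2=2.\tag{3}$$

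For isotropic $a\in D$, let $\mathcal U(a)\le O(D)$ be the group of isometries that fix $a$ and act trivially on $a^\perp/\langle a\rangle$. It is the direct product of groups $\mathcal U(a)_p$, where $\mathcal U(a)_p$ acts only on $D_p$.

**Lemma 1.** *We have $\mu(T)=\mathcal U(e)$, and this group acts simply transitively on $X$. In particular, for $y\in(e^\perp)_p$ there is $u\in\mathcal U(e)_p\le G$ with $ux\equiv x+y\pmod{\langle e\rangle}$.*

*Proof.* The elements of $T$ are inner automorphisms of $V_L$ commuting with $\hat g$, so $\mu(T)\le\mathcal U(e)$. By (V3), $T$ is transitive on $X$. Suppose $u\in\mathcal U(e)$ fixes $x$. For $y\in e^\perp$ write $uy=y+je$. Pairing with $x$ gives $je=0$. Thus $u=1$. ∎

The next lemma uses the $\mathfrak{sl}_2$ argument of [PPV] and [Vo]. We need it without assuming that $V_L$ is holomorphic or that $\hat g$ has type $0$.

**Lemma 2.** *Let $W^y$ have conformal weight $1-1/\ell$ for an integer $\ell\ge2$. Then its top level is one-dimensional, $\ell y=0$, and $G$ contains*
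$$\sigma_y:a\mapsto a+\ell B(a,y)\,y.$$

*Proof.* Take a vector $\alpha$ of norm $2/\ell$ and a positive multiple $m$ of $\ell$ with $my=0$. Then $M=\mathbb Zm\alpha$ is even and $(y,\alpha+M)$ is isotropic. Let $V$ be the corresponding extension of $W\otimes V_M$. In terms of Heisenberg modules,
$$V=\bigoplus_{j\in\mathbb Z}W^{jy}\otimes M(1,j\alpha).$$

Since $W_1=0$, the centralizer of $\alpha$ in the reductive Lie algebra $V_1$ is $\mathbb C\alpha$. The part of $V_1$ of charge $\alpha$ is the top level of $W^y$. Hence $V_1\cong\mathfrak{sl}_2$, and this top level is one-dimensional.

For standard generators $E,F$, the automorphism $\exp(E_0)\exp(-F_0)\exp(E_0)$ negates $\alpha$. It therefore restricts to an automorphism $\tau$ of the commutant $W$ of $\alpha$.

Given $a\in D$, choose $\beta\in\mathbb Q\alpha$ with $(\beta,\alpha)\equiv-B(a,y)$. By (V1),
$$\bigoplus_{j\in\mathbb Z}W^{a+jy}\otimes M(1,\beta+j\alpha)$$
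is a $V$-module. The same product of exponentials acts on it and sends charge $\beta$ to charge $-\beta=\beta+j\alpha$, where $j=-\ell(\beta,\alpha)$. Thus $j\in\mathbb Z$ and $W^{a+jy}\circ\tau\cong W^a$.

Taking $a=0$ and $(\beta,\alpha)=-1$ gives $\ell y=0$. For general $a$ we have $j\equiv\ell B(a,y)\pmod\ell$, which proves the formula. ∎

## 4. The automorphism $w$

In Sections 4–6 we assume $k>0$. Put
$$f=e+hx\quad\text{if }s>0,\qquad f=x\quad\text{if }s=0.$$
In both cases $B(e,f)=1/r$.

**Proposition 3.** *There is $w\in\operatorname{Aut}W$ with $w\langle e\rangle=\langle f\rangle$. If $s>0$, then $L=(1-g)L^*$ and $|A|=\Pi$. If $s=0$, then $|A|=\Pi/b_n^2$.*

*Proof.* If $s>0$, apply Lemma 2 with $y=x$ and $\ell=nh$. It gives $\sigma_x(e)=f$ and $d=1$.

Now let $s=0$. By (2), $D=\langle e,x\rangle\oplus A$ with $q(ix+je)=ij/n$.

*Step 1: the orbifold is again the Leech lattice VOA.* We can write $V_\Lambda=(W\otimes V_K)_{\langle e\rangle\oplus\Gamma}$, where $\Gamma\subset A\oplus K^*/K$ is the graph of the gluing map. Let $\phi$ act by $\exp(2\pi ij/n)$ on the part indexed by $je+\Gamma$. Then $\phi$ is a lift of $g$ of order $n$.

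The irreducible modules of $V_\Lambda^\phi$ are indexed by $\Gamma^\perp/\Gamma=\langle e,x\rangle$. So $\phi$ has type $0$, and its orbifold is
$$V'=(W\otimes V_K)_{\langle x\rangle\oplus\Gamma}.$$
By (V5), $\dim V'_1\le24$. Since $V'_1$ contains $\mathfrak k=(V_K)_1\ne0$, (V4) gives $V'\cong V_\Lambda$.

*Step 2: a second presentation of $W$.* Define $\phi'\in\operatorname{Aut}V'$ in the same way as $\phi$, with $x$ in place of $e$. It lifts some $g'\in Co_0$. Because $V'_1$ is abelian, it equals $\mathfrak k\oplus(W_{\langle x\rangle})_1$. Hence the fixed space of $g'$ is $\mathfrak k$.

Taking the commutant of $\mathfrak k$ gives $W_{\langle x\rangle}\cong V_{\Lambda_{g'}}$. On this VOA, $\phi'$ has order $n$ and fixed algebra $W$. Thus $W$ is also the orbifold attached to $g'$, with $x$ in the role of $e$. In particular, $g$ and $g'$ have the same $n$, $k$ and $|A|$.

*Step 3: $g'$ has the same Frame shape as $g$.* The module $\bigoplus_jW^{e+jx}$ is $\phi'$-twisted and has weights in $\frac1n\mathbb Z$. If $s(g')>0$, then (F2) forces its conformal weight to be $1-1/n$, attained on $W^{e-x}$. But $W^{e-x}$ lies in a $\hat g^{-1}$-twisted module, which has conformal weight $1$. So $s(g')=0$.

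The multiplicity of a primitive $n$-th root of unity as an eigenvalue of $g$ is $b_n(g)$, and likewise for $g'$. Hence
$$d(g')=\dim W^e_1=b_n(g),\qquad d(g)=\dim W^x_1=b_n(g').$$
By (V3),
$$\Pi(g)\,b_n(g)^2=|A|\,d(g)^2d(g')^2=\Pi(g')\,b_n(g')^2.$$

In family III, the pair $(n,k)$ determines the shape with two exceptions. For $(6,4)$, the two shapes have $\Pi b_n^2=36864$ and $26244$. For $(12,2)$, the three shapes have $\Pi b_n^2=972$, $768$ and $576$. So $g$ and $g'$ have the same shape, and $d=b_n$.

By (F1) and (V2), there is an isomorphism $V_L\to W_{\langle x\rangle}$ carrying $\langle\hat g\rangle$ to $\langle\phi'\rangle$. Its restriction to $W$ is the required $w$. ∎

## 5. The upper bound for the orbit

For $j\mid n$, let $C_j$ be the subgroup of order $j$ in $\langle e\rangle$.

**Lemma 4.** *Let $j\mid h$ with $1<j<n$, and suppose that $C_j$ is $G$-stable. Let $W',D',e',G'$ be the objects attached to $g^j$. Then there are a $G$-stable subgroup $R\le D$ containing $e$ and a homomorphism $\iota:R\to D'$ such that:*

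- *$|R|\le|D|/j^{k+1}$;*
- *$\ker\iota=C_j$ and $\iota(e)=e'$;*
- *for each $\gamma\in G$ there is $\gamma'\in G'$ with $\iota\gamma=\gamma'\iota$.*

*Proof.* Put $Y=W_{C_j}=V_L^{\hat g^j}$ and $Q=L^{g^j}$. Then $\mathfrak t=Y_1$ equals $\mathbb C\otimes Q$. The commutant of $\mathfrak t$ in $Y$ is $W'$, and by (V2) the commutant of $W'$ is $V_Q$.

Decompose $V_L$ over $V_{\Lambda_{g^j}}\otimes V_Q$ and take fixed points. This gives $Y=(W'\otimes V_Q)_I$, where $I\le D'\oplus Q^*/Q$ meets both summands trivially. The projection of $I$ to $Q^*/Q$ is the image of $L$ under orthogonal projection. The two descriptions of the irreducible $Y$-modules give
$$I^\perp/I=C_j^\perp/C_j.$$
The groups
$$R'=I^\perp\cap D',\qquad R''=I^\perp\cap(Q^*/Q)=(L^*\cap\mathfrak t)/Q$$
embed in this space and are orthogonal to each other.

Let $R\le C_j^\perp$ be the preimage of $R'$, and let $\iota:R\to R'$ be the quotient map. The $Y$-module indexed by $e+C_j$ is an eigenspace of $\hat g^j$ on $V_L$, and it contains $W'^{\,e'}\otimes V_Q$. So $e\in R$ and $\iota(e)=e'$.

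Every automorphism of $W$ lifts to $Y$. The lift preserves $\mathfrak t$, hence also $W'$ and $V_Q$. This proves that $R$ is stable and gives $\gamma'$.

Since $h>1$, we have $s>0$. By Proposition 3, $Q=(1-g)(L^*\cap\mathfrak t)$. As $j$ divides every $t$ in the Frame shape, $g$ has characteristic polynomial $((X^j-1)/(X-1))^k$ on $\mathfrak t$. Hence $|R''|=j^k$. Finally, $|R'||R''|\le|D|/j^2$ and $|R|=j|R'|$. ∎

**Proposition 5.** *The subgroup $Z$ is $G$-stable. In rows IIc and IId, $|hA|=|A|/h^k$.*

*Proof.* If $p\nmid h$, then $Z_p=D_p$. So let $p\mid h$. For $p=2$ in row IIa, (3) gives $Z_2=2D_2$, which is stable. We exclude this case from now on.

For $y=ix+y_0$ with $y_0\in e^\perp$, equation (1) gives
$$nq(y)=-i^2/h+(1-i)\,nq(y_0).$$
Multiplication by $h/p$ kills the last term, because $h/p$ is even whenever $g$ is doubling. Therefore
$$C_p^\perp=\{y:p\mid i\}=\{y:(nh/p)\,q(y)=0\}.$$
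So $C_p$ is stable under all of $O(D)$. If $p=3$, then $n_3=3$, and (2) gives $Z_3=C_3$. It remains to treat $p=2$ in rows IIb, IIc and IId.

*Row IIb.* Apply Lemma 4 with $j=2$. Since $g^2$ lies in row IIa, its group $Z'_2$ is $G'$-stable of order $4$. Thus $\iota^{-1}(Z'_2)$ is $G$-stable of order at most $8$. It contains $e_2$, hence also $f_2$. By (3), it equals $Z_2$.

*Rows IIc and IId.* We first check that $C_h$ is $G$-stable. In row IIc we have $h=2$, and this was shown above. In row IId, apply Lemma 4 with $j=2$. Then $g^2$ lies in row IIc, and $C_4=\iota^{-1}(C'_2)$ is stable.

Now apply Lemma 4 with $j=h$. The stable group $R$ contains $e$, hence $f$, hence $hx$. By Lemma 1 it contains $hX$, and so it contains $Z$. Since $A$ is generated by $k$ elements, (2) gives
$$|Z|=nr\,|hA|\ge nr\,|A|/h^k=|D|/h^{k+1}\ge|R|.$$
Hence $Z=R$, and equality holds throughout. ∎

## 6. Proof of Theorem A

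Write $\mathcal H=\prod_{p\mid n}\mathcal H_p$ according to primary components. By Proposition 5, $G$ acts on each $\mathcal H_p$. By Lemma 1 and Proposition 3, the image of $\langle T,w\rangle$ contains
$$E_p=\langle\mathcal U(e)_p,\ \mathcal U(f)_p\rangle.$$
This group acts trivially on the other primary components.

Call a prime $p\mid n$ *good* in either of two cases:

- $p=3$ and $3\mid h$;
- $p\nmid h$ and $A$ has an element of order $n_p$.

**Lemma 6.** *Every member of $\mathcal H_p$ is $E_p$-conjugate to $\langle e_p\rangle$ or $\langle f_p\rangle$. If $p$ is good, then $E_p$ is transitive on $\mathcal H_p$. In all cases $|\mathcal H_p|=\nu_p$.*

*Proof.* We work in $D_p$.

**Case $p\nmid r$.** If $p=3$, then $Z_3=\langle e\rangle$ and there is nothing to prove. Otherwise $p=2$ and $g$ is doubling, so (3) applies.

If $n_2=4$, the abelian group $Z_2$ of order $8$ has at most two cyclic subgroups of order $4$. These are $\langle e\rangle$ and $\langle f\rangle$.

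If $n_2=2$, then $Z_2=\{0,e,f,e+f\}$. Choose $y\in e^\perp$ with $nq(y)\neq0$. The element $u$ of Lemma 1 sends $f$ to $f+hy=f+e$. So $|\mathcal H_2|=3$ and the first assertion holds.

**Case $p\mid r$.** We adapt the classical argument with Eichler transformations. By (2),
$$Z_p=\langle e,f\rangle\oplus hA_p,\qquad rf=-re,\qquad q(\alpha e+\beta f+\lambda)=\alpha\beta/r+q(\lambda).$$
By Lemma 1, for each $\lambda\in hA_p$ there is $u_\lambda\in\mathcal U(e)_p$ with $u_\lambda f\equiv f+\lambda\pmod{\langle e\rangle}$. Call $\langle a\rangle,\langle a'\rangle\in\mathcal H_p$ *opposite* if $B(a,a')$ has order $r_p$.

Suppose $\langle a\rangle$ is opposite to $\langle e\rangle$. After rescaling, $a=\alpha e+f+\lambda$, so $u_\lambda^{-1}a=f+\alpha'e$. Isotropy gives $r_p\mid\alpha'$, whence $\alpha'e\in\langle f\rangle$. Thus $\langle a\rangle=u_\lambda\langle f\rangle$.

So $\mathcal U(e)_p$ is transitive on the members opposite to $\langle e\rangle$. Such a member determines $\lambda$, because $r\cdot hA_p=0$. Hence there are $|hA_p|$ of them. Conjugating by $w$, we find that $\mathcal U(f)_p$ is transitive on the $|hA_p|$ members opposite to $\langle f\rangle$. One of these is $\langle e\rangle$.

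Suppose next that $a=\alpha e+\beta f+\lambda$ generates a member opposite to neither. Then $p\mid\alpha$ and $p\mid\beta$, so $\lambda$ has order $n_p$. This forces $p\nmid h$. Choose $\kappa\in A_p$ such that $B(\lambda,\kappa)$ has order $n_p$. Then $B(a,u_\kappa f)$ has order $n_p$, so $u_\kappa^{-1}\langle a\rangle$ is opposite to $\langle f\rangle$. This proves the first assertion.

If $p$ is good, then $B$ takes a value of order $n_p$ on $A_p$. Hence $q(\kappa)$ has order $n_p$ for some $\kappa\in A_p$. Write $u_\kappa f=f+\kappa+je$. Isotropy gives $j/r=-q(\kappa)$, so $p\nmid j$. Thus $u_\kappa\langle f\rangle$ is opposite to $\langle f\rangle$ and is therefore conjugate to $\langle e\rangle$. This proves transitivity.

If $p\nmid h$, the value of $|\mathcal H_p|$ follows from (2). If $p\mid h$, we are in row IIc or IId with $p=2$. Since $q(hA_2)\subset(h/r)\mathbb Z_2$, isotropy forces $\alpha\beta$ to be even. So each member is opposite to exactly one of $\langle e\rangle$ and $\langle f\rangle$. By Propositions 3 and 5, $|\mathcal H_2|=2|hA_2|=2\Pi_2/h^k$. ∎

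**Lemma 7.** *At most one prime divisor of $n$ is not good.*

*Proof.* Proposition 3 gives $|A|$ from the Frame shape. In lists I–III, every odd prime $p$ with $n_p=p$ divides $|A|$, and is therefore good.

The only orders divisible by an odd square greater than $1$ are $9$ and $18$, and the case $n=9$ is trivial. The three shapes of order $18$ have $k=2$ and $|A|=27$, $12$ and $108$. In the first, $A$ has an element of order $9$, so $3$ is good. In the other two, $2$ is good. ∎

*Proof of Theorem A.* Let $H\in\mathcal H$. If there is a prime $p$ that is not good, use $E_p$ and, if necessary, $w^{-1}$ to move $H_p$ to $\langle e_p\rangle$. Then use the groups attached to the good primes to move the remaining components, one at a time.

So $\langle T,w\rangle$ is transitive on $\mathcal H$. Since $\mathcal H$ is $G$-stable and $\mathcal N$ is the stabilizer of $\langle e\rangle$, part 1 follows. Part 2 is contained in Lemma 6.

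The preimage of $\mathcal U(e)$ under $\mu$ is $T.(C_0/\langle g\rangle)$. By Lemma 1, $T$ already maps onto $\mathcal U(e)$, with kernel $T_0$ of order $\Pi/|A|$. With Proposition 3, this proves part 3.

If $h=1$, then $D=A\oplus U(n)$, and $G$ and $O(D)$ are both transitive on $\mathcal H$. So $[O(D):G]$ equals the index between their stabilizers of $\langle e\rangle$. Both stabilizers contain $\mathcal U(e)$. Modulo $\mathcal U(e)$, they are $O(A)\times(\mathbb Z/n)^\times$ and the image of $N$. This proves part 4. ∎

## 7. Proof of Theorem B

Now $k=0$, so $A=0$ and $D=\langle e,x\rangle$ has order $n^2$.

### The case $h=1$

Here $D=U(n)$. Choose $f$ with $q(if+je)=ij/n$. Each nonzero $D_p$ has exactly two cyclic isotropic subgroups of order $n_p$. Hence the cyclic isotropic subgroups of order $n$ are
$$H_m=\langle me,\ (n/m)f\rangle,\qquad m\text{ an exact divisor of }n.$$
There is thus a homomorphism $\theta$ from $\operatorname{Aut}W$ to the group of exact divisors, defined by $\tau H_m=H_{\theta(\tau)*m}$. Its kernel is $\mathcal N$, and $\theta(\tau)$ is the order of $B(\tau e,e)$. We must show that its image $S$ equals $P$.

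For $c\mid n$, the $\hat g^c$-twisted module $\bigoplus_jW^{cf+je}$ has weights in $(c/n)\mathbb Z$. By (V3) and (F2),
$$(n/c)\,s(g^c)\in\{0,\pm24\}.\tag{4}$$

*Step 1: $P\subseteq S$.* Let $1\ne m\in P$. By (4), some $W^y$ with $B(y,e)=1/m$ has conformal weight $1-1/m$. Lemma 2 gives $\sigma_y e=e+y$, so $m\in S$.

*Step 2: a set on which $S$ acts freely.* Let $P^-$ be the set of exact divisors $m$ with $s(g^{n/m})<0$. We claim that
$$P^-=\{m:(W_{H_m})_1=0\}.$$
The VOA $W_{H_m}$ is the orbifold of $V_\Lambda$ by $\hat g^{n/m}$. There are three cases.

- If $m\in P^-$, its weight-one space vanishes by (4) and (V5).
- If $m\in P$, it is isomorphic to $V_\Lambda$ by Step 1.
- If $s(g^{n/m})=0$, some $W^{(n/m)f+je}$ has conformal weight $1$. Then $m\mid j$, so this module lies in $W_{H_m}$.

This proves the claim. It follows that $S$ acts freely on $P^-$, which is nonempty by (F3). Hence $|S|\le|P^-|$.

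*Step 3: $|P^-|\le|P|$.* Suppose $c\mid n$, $c<n$ and $s(g^c)>0$. By (4), some $y=cf+je$ has conformal weight $1-c/n$. Thus $j\equiv-1\pmod{n/c}$. Lemma 2 gives $(n/c)y=0$, so $c\mid j$. Hence $c$ is an exact divisor of $n$.

The function $\prod\eta(t\tau)^{24b_t}$ is a modular function on $\Gamma_0(n)$ whose zeros and poles lie at cusps. Its divisor has degree zero, so
$$\sum_{c\mid n}\varphi\big((c,n/c)\big)\,\frac{n}{(c^2,n)}\,s(g^c)=0.$$
By (4), the exact divisors contribute $24(|P|-|P^-|)$. We have just shown that all other terms are nonpositive. So $|P^-|\le|P|$.

The three steps give $S=P$.

### The case $h>1$

If $ix+je$ is isotropic, then $i(jh-\epsilon i)\equiv0\pmod{nh}$, and hence also modulo $h^2$. Comparing $p$-adic valuations gives $h\mid i$. So every isotropic element lies in $C_h^\perp$.

An isotropic subgroup $H$ of order $n$ satisfies $H=H^\perp$, and therefore contains $C_h$. Applying this to the cyclic group $\tau\langle e\rangle$ shows that every $\tau\in\operatorname{Aut}W$ stabilizes $C_h$. Thus $\tau$ lifts to $W_{C_h}=V_\Lambda^{\hat g^h}$.

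The element $g^h$ has shape $\prod(t/h)^{hb_t}$. It has order $r$, is fixed-point free, has $h(g^h)=1$, and has the same set $P$ as $g$. By the previous case, the action on $C_h^\perp/C_h$ gives a homomorphism $\operatorname{Aut}W\to P$ with kernel $\mathcal N$.

For $1\ne m\in P$, the $\hat g^{n/m}$-twisted module has weight $1-1/m$, by (4) applied to $g^h$. Lemma 2, applied to $W$ as in Step 1, gives an automorphism mapping to $m$. So the homomorphism is onto. ∎

## 8. Consequences and examples

*Proof of Corollary C.* The module $W^a$ is of twisted type exactly when $a\notin e^\perp$.

Let $k>0$. If $r>1$, then $f\notin e^\perp$. If $r=1$, then $Z\subseteq e^\perp$. The shapes with $r=1$ are the five listed, and among them only $3^8$ has $|\mathcal H|=1$.

If $k=0$, then $e^\perp=\langle e\rangle$, and Theorem B applies. ∎

For square-free orders one can compute $|N|$ without knowing $O(L)$.

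**Proposition 8.** *If $k>0$, $h=1$ and $n$ is square-free, then*
$$|N|=|O(A)|\,|N_{Co_0}(\langle g\rangle)|\,/\,|O(K)|.$$

*Proof.* Here $D_p=A_p\oplus\langle e,f\rangle$ is a vector space over $\mathbb F_p$. We claim that $E_p$ moves every vector $\lambda+\alpha e+\beta f$ into $\langle e,f\rangle$. Use $\mathcal U(e)_p$ if $\beta\neq0$, and $\mathcal U(f)_p$ if $\alpha\ne0$. If $\alpha=\beta=0$ and $\lambda\ne0$, first make $\alpha$ nonzero as in Lemma 6.

The group $O(A)$ normalizes each $E_p$ and fixes $e$ and $f$. It therefore preserves every orbit of $\prod E_p$ on $D$. Hence it preserves conformal weights, and in particular the minimal norms of the cosets of $L$ in $L^*$.

It follows that all $|O(A)|$ even unimodular gluings of $L$ and $K$ along anti-isometries are rootless. Each is a Leech lattice on which $g$ acts with the same Frame shape. By (F1), $N\times O(K)$ permutes these gluings transitively. The stabilizer of $\Lambda$ is $N_{Co_0}(\langle g\rangle)$. ∎

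**Examples.**

1. For $4C,6E,8E$ we have $Z=D$, and for $6G,10F$ we have $Z=2D$. Theorem A recovers the orbits found in [BLS].

2. For the shape $1^84^8/2^8$, the lattice $L$ is the Barnes–Wall lattice, with $O(L)=2^{1+8}_+.\Omega_8^+(2)$. The element $g$ lies in $2^{1+8}_+$, so $N=2^{1+8}_+.Sp_6(2)$. The space $A\oplus U(4)$ has $1024$ isotropic elements of order $4$. Hence $|\mathcal H|=512$ and $|\operatorname{Aut}W|=2^{24}\,|Sp_6(2)|$.

3. For the shape $2^53^46/1^4$ we have $k=6$ and $|A|=2^63^5$, so $K$ is lattice no. 62 of [HM]. By that table, $O(L)\to O(A)$ is onto with kernel $\langle g\rangle$. Parts 3 and 4 of Theorem A show that $\operatorname{Aut}W$ is a subgroup of index $2$ in $GO_8^-(2)\times GO_7(3)$.

4. For the shape $1^{12}6^{12}/2^{12}3^{12}$ we have $T=1$, $N=6.Suz.2$ and $P=\{1,6\}$. Hence $\operatorname{Aut}W$ has shape $(Suz.2).2$.
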